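\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}
\newcommand{\pv}{p_{\mathrm{vect}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gC}{\mathrm{C}}
\newcommand{\gD}{\mathrm{D}}
\newcommand{\gS}{\mathrm{S}}
\newcommand{\gT}{\mathrm{T}}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\gI}{\mathrm{I}}

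\begin{document}

\title[Equivariant vector bundles over the two-sphere]
{A short proof of the classification of equivariant vector bundles
over the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~K.~Kim classified the complex vector bundles over $S^2$ that are
equivariant for a linear, possibly ineffective, action of a compact
Lie group. We give a short proof of this classification. Isotropy
representations at no more than three points determine a bundle over
the equivariant one-skeleton. When the action factors through a
finite group $R \subset \gO(3)$, a winding number identifies the set
of bundles with given isotropy representations with $H^2(S^2/R;\Z)$.
This group is $\Z$, $\Z/2$ or $0$, which accounts for the three cases
of the classification. We also correct two details of the original
statement and show by examples that the corrections are needed.
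\end{abstract}

\maketitle

\section{Introduction}

A complex vector bundle over a closed surface is determined by its
rank and its first Chern class. When a compact Lie group $G$ acts,
each fiber $E_x$ is also a representation of the isotropy group
$G_x$, and one asks how far these representations determine $E$.
Several answers are known.
\begin{itemize}
\item Over a single orbit, one fiber determines the bundle \cite{S}.
\item Over a circle, two fibers suffice \cite{CKMS}. Hambleton and
Hausmann study the same question for principal bundles over
cohomogeneity one manifolds, and over spaces whose orbit map has a
section \cite{HH1, HH2}.
\item For finite groups of orientation-preserving symmetries of a
surface, the degree enters as a further invariant. See \cite{FS} for
the orbifold setting, and \cite{Y} for principal bundles over $S^2$
with abelian structure group.
\item Kim \cite{Ki} treats all linear actions on $S^2$, including
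those that are ineffective or reverse orientation.
\end{itemize}
Kim cuts the sphere into faces or hemispheres, analyzes the space of
equivariant gluings at each point, and computes homotopy classes of
clutching maps for one family of groups after another. This paper
proves the four main theorems of \cite{Ki} without those steps. We
build outward from the points with large isotropy, so that nothing
has to be glued at them. We then compare two bundles by one
cohomology class, whose construction is the same for all finite
subgroups of $\gO(3)$. No result of \cite{Ki} is used.

We first fix notation. Let $G$ act on the unit sphere
$S^2 \subset \R^3$ through $\rho : G \to \gO(3)$, and put
$H = \ker \rho$ and $R = \rho(G)$. Let $U$ be an irreducible
$H$-representation with character $\chi$. The isotypical
decomposition \cite[Section 2]{CKMS} reduces the classification to
bundles that are equivariant for the stabilizer $G_\chi$ of $\chi$
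and whose fibers are \emph{$\chi$-isotypical}, that is,
$H$-isomorphic to $U^r$ for some $r$. The theorems of \cite{Ki}
concern these bundles. So we write $G$ for $G_\chi$, and denote by
$\Vect_G(S^2,\chi)$ the semigroup of their isomorphism classes.
Bundles and representations are complex, and we leave out the trivial
case $r=0$. Cohomology has integer coefficients. If $W$ is a
$K$-representation, then ${}^gW$ is the $gKg^{-1}$-representation on
which $gkg^{-1}$ acts as $k$ does on $W$.

Up to conjugacy, $R$ is one of the groups in Table~\ref{table}. This
list is classical; see \cite[Chapter XIII]{GSS}. Here $a_m$ is the
rotation by $2\pi/m$ about the $z$-axis, to be replaced by $\SO(2)$
when $m=\infty$. Further, $b$ is the half-turn about the $x$-axis,
$\sigma_h$ and $\sigma_v$ are the reflections in the planes $z=0$ and
$y=0$, and $Z=\{\pm\id\}$. The groups $\gT,\gO,\gI$ and
$\gT_d,\gO_h,\gI_h$ are the rotation groups and the full symmetry
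groups of the regular tetrahedron, octahedron and icosahedron. We
regard $\gT_h=\gT\times Z$ as a group of symmetries of the
octahedron. Polyhedra are projected radially to $S^2$.

\begin{table}[ht]
\centering
{\footnotesize
\begin{tabular}{l||c|c|l}
$R$ & $\theta$ & arcs & name in \cite{Ki} (odd $m$; even $m$)\\
\hline\hline
$\gC_m=\langle a_m\rangle$ & $2\pi/m$ & none & $\Z_m$\\
$\gD_m=\langle a_m,b\rangle$, $m\ge2$ & $\pi/m$ & none & $\gD_m$\\
$\gS_{2m}=\langle \sigma_ha_{2m}\rangle$ & $\pi/m$ & none
  & $\Z_m\times Z$; $\langle -a_{2m}\rangle$\\
$\gC_{mv}=\langle a_m,\sigma_v\rangle$ & $\pi/m$ & $Sd^0N$, $Sd^1N$
  & $\langle a_m,-b\rangle$\\
$\gC_{mh}=\langle a_m,\sigma_h\rangle$, $m\ge3$ & $2\pi/m$ & $d^0d^1$
  & $\langle -a_{2m}\rangle$; $\Z_m\times Z$\\
$\gD_{mh}=\langle a_m,\sigma_v,\sigma_h\rangle$, $m\ge2$ & $\pi/m$
  & three sides & $\langle -a_{2m},\pm b\rangle$; $\gD_m\times Z$\\
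$\gD_{md}=\langle \sigma_ha_{2m},b\rangle$ & $\pi/2m$ & $Sd^1$, $d^1N$
  & $\gD_m\times Z$; $\langle -a_{2m},\pm b\rangle$\\
\hline
$\gC_\infty$, $\gC_{\infty v}$ & $0$ & $Sd^0N$
  & $\SO(2)$, $\langle\SO(2),-b\rangle$\\
$\gD_\infty$, $\gC_{\infty h}$, $\gD_{\infty h}$ & $0$ & $Sd^0$
  & $\gO(2)$, $\SO(2)\times Z$, $\gO(2)\times Z$\\
\hline
$\gT$, $\gO$, $\gI$ & & none & $\gT$, $\gO$, $\gI$\\
$\gT_d$, $\gO_h$, $\gI_h$ & & three sides
  & $\langle\gT,-o_0\rangle$, $\gO\times Z$, $\gI\times Z$\\
$\gT_h$ & & $d^0d^1$ & $\gT\times Z$\\
\hline
$\SO(3)$, $\gO(3)$ & & none & $\SO(3)$, $\gO(3)$
\end{tabular}}
\medskip
\caption{Closed subgroups of $\gO(3)$}\label{table}
\end{table}

Each group comes with three points $d^{-1},d^0,d^1$. Let $S,N$ be the
south and north poles, and put $q(\phi)=(\cos\phi,\sin\phi,0)$. For
the \emph{axial} groups, those with an entry $\theta$, the points are
$S$, $q(0)$, $q(\theta)$. For the polyhedral groups, $d^{-1}$ is the
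center of a face, $d^0$ is a vertex of that face, and $d^1$ is the
midpoint of an edge of the face at $d^0$; for $\gT_h$, however, $d^1$
is the other end of that edge. For $\SO(3)$ and $\gO(3)$ all three
points are $q(0)$. In the table, $xy$ is the shortest arc from $x$ to
$y$, $Sd^iN$ is the meridian through $d^i$, and ``three sides''
refers to the triangle $d^{-1}d^0d^1$.

\begin{definition}\label{def:A}
The \emph{marked points} are $S,N$ if $R=\gC_m$ or $\gC_{mv}$ with
$1\le m\le\infty$, and $d^{-1},d^0,d^1$ otherwise. The semigroup
$A_G(S^2,\chi)$ consists of the families $\mathbf W=(W_x)$ of
isomorphism classes of $\chi$-isotypical $G_x$-representations, one
for each marked point $x$, subject to the following conditions. For
the marked points $S,N$ we require:
\begin{enumerate}
\item[(i)] $W_S\cong W_N$ as $G_{d^i}$-representations, for $i=0,1$.
\end{enumerate}
For the marked points $d^{-1},d^0,d^1$ we require:
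\begin{enumerate}
\item[(ii)] $W_{d^1}\cong{}^gW_{d^0}$ whenever $gd^0=d^1$;
\item[(iii)] $W_x\cong W_y$ as $(G_x\cap G_y)$-representations, for
any two marked points $x,y$;
\item[(iv)] if $R=\gD_{md}$ and $gS=N$, then $W_{d^1}\cong{}^gW_S$ as
$G_{d^1}$-representations.
\end{enumerate}
Taking the fibers at the marked points defines a homomorphism
\[
\pv:\Vect_G(S^2,\chi)\longrightarrow A_G(S^2,\chi).
\]
\end{definition}

That the fibers satisfy these conditions is checked in
Section~\ref{sec:clutching}. The classification reads as follows.

\begin{main}\label{main:1}
Let $R$ be a finite subgroup of $\SO(3)$. Then $\pv$ is onto, and a
bundle is determined by its images under $\pv$ and $c_1$. For each
$\mathbf W\in A_G(S^2,\chi)$ there is an integer $k_0$ such that
\[
c_1\big(\pv^{-1}(\mathbf W)\big)
=\big\{\chi(\id)\,(|R|\,k+k_0)\ \big|\ k\in\Z\big\}.
\]
\end{main}

\begin{main}\label{main:2}
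Let $R=\gS_{2m}$. Then each $\mathbf W\in A_G(S^2,\chi)$ comes from
exactly two isomorphism classes of bundles $E_1,E_2$. They satisfy
$c_1(E_1)=c_1(E_2)$, and $E\oplus E_1\not\cong E\oplus E_2$ for every
$E$ in $\Vect_G(S^2,\chi)$.
\end{main}

\begin{main}\label{main:3}
For every other $R$, that is, when $R$ is infinite or contains a
reflection, $\pv$ is an isomorphism.
\end{main}

\begin{main}\label{main:4}
Let $R$ be as in Theorem~\ref{main:1} or \ref{main:2}. Then the
semigroup $\Vect_G(S^2,\chi)$ is isomorphic to the semigroup
$\Vect_R(S^2)$ of $R$-bundles, and line bundles generate the latter.
The semigroup $A_R(S^2,\id)$, which belongs to the case $G=R$, is
generated by its families of one-dimensional representations. There
are $|R_S|\,|R_N|$ such families if $R=\gC_m$, and
$|R_{d^{-1}}|\,|R_{d^0}|\,|R_{d^1}|$ otherwise.
\end{main}

These are Theorems 1--4 of \cite{Ki}, where $|R|$ appears as $l_R$.
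Up to conjugation and the exchange of $d^0$ and $d^1$, our points and
conditions are those of \cite{Ki}, with two corrections that affect
only Theorem~\ref{main:3}. First, condition (iv) is absent from
\cite{Ki}. Without it $\pv$ is still injective, but need not be onto
(Example~\ref{ex:1}). Second, for $\langle -a_{2m},b\rangle=\gD_{mh}$
with $m$ odd, the table in \cite{Ki} places $d^1$ at $q(2\pi/m)$.
With that point $\pv$ need not be injective (Example~\ref{ex:2}). Our
choice is the one made in \cite{Ki} for the conjugate group
$\langle -a_{2m},-b\rangle$.

The tools are classical. Extension over one-cells is the method of
\cite{CKMS} and \cite{HH1, HH2}, and the passage through an invariant
graph in $S^2$ also occurs in \cite{Y}. Our comparison class is a
difference class in the sense of obstruction theory \cite{St, B}.
Obstruction theory is applied to bundles with prescribed fibers in
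\cite{LO}, and a stable counterpart is the spectral sequence used in
\cite{SSG}. What keeps the proof short is Lemma~\ref{lem:aut}: in
every rank and for every $H$ and $\chi$, the indeterminacy of the
difference cochain consists of exactly the ordinary coboundaries of
$S^2/R$.

Section~\ref{sec:cells} describes the cells of $S^2$.
Section~\ref{sec:clutching} shows that $\pv$ is onto and determines a
bundle over the one-skeleton. Section~\ref{sec:difference} constructs
the comparison class. Theorems~\ref{main:1}--\ref{main:3} are deduced
in Section~\ref{sec:proof}, and Theorem~\ref{main:4} in
Section~\ref{sec:line}. The appendix proves the one fact about
extensions of representations that we need.

\section{Equivariant cell structures for closed subgroups of $\gO(3)$}
\label{sec:cells}

Let $B$ be the union of the orbits of the marked points. A
\emph{mirror} is the great circle fixed by a reflection in $R$. If
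$R$ is finite, let $\Sigma$ be the union of $B$ and all mirrors. If
$R$ is infinite, let $\Sigma=S^2$.

\begin{lemma}\label{lem:cells}
The space $\Sigma$ is obtained from $B$ by attaching one cell
$G/K\times[0,1]$ for each arc in Table~\ref{table}, where $K$ is the
subgroup fixing that arc pointwise. The action of $R$ on
$S^2\setminus\Sigma$ is free.
\end{lemma}

\begin{proof}
The first assertion says that the interiors of the arcs contain
exactly one point of each orbit in $\Sigma\setminus B$, and that the
isotropy group is constant on each of these interiors.

For the finite reflection groups
$\gC_{mv},\gD_{mh},\gT_d,\gO_h,\gI_h$, the arcs bound a chamber. The
chamber meets each orbit once, and the isotropy group of any of its
points is generated by the reflections in the walls through that
point. This gives both assertions.

In longitude and height, an element of an axial group has the form
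$(\phi,z)\mapsto(\alpha\pm\phi,\pm z)$. Three kinds of nontrivial
elements fix a point other than the poles. The first is $\sigma_h$,
which fixes the equator. The second is $(\alpha-\phi,z)$, which fixes
the meridians $\phi\equiv\alpha/2 \pmod\pi$. The third is
$(\alpha-\phi,-z)$, which fixes the points where these meridians
cross the equator. The groups $\gC_m$ and $\gS_{2m}$ contain no such
element. The group $\gC_{mh}$ contains only $\sigma_h$, and it
rotates the equator by multiples of $2\pi/m$. The group $\gD_m$
contains only the third kind, with $\alpha\in(2\pi/m)\Z$, and the
fixed points form the orbits of $d^0$ and $d^1$. In $\gD_{md}$ the
value $\alpha=k\pi/m$ gives the third kind for even $k$ and the
second for odd $k$. The fixed points are the orbit of $d^0$ and the
$2m$ translates of the meridian $Sd^1N$. As $|R|=4m$, the stabilizer
of this meridian is generated by the reflection fixing it.

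For $\gT,\gO,\gI$, a point fixed by a nontrivial element is a vertex,
an edge midpoint or a face center, and each of these three sets is
one orbit. The group $\gT_h$ is generated by the sign changes and
cyclic permutations of the coordinates. Its rotation axes pass
through the vertices and face centers of the octahedron, which make
up $B$. Its mirrors are made of the twelve edges, which it permutes
transitively. As $|\gT_h|=24$, the stabilizer of an edge is generated
by the reflection fixing it.

If $\dim R=1$, the orbits are the level sets of $z$ or of $|z|$, and
the isotropy group inside the arc is $R\cap\langle\sigma_v\rangle$.
If $\dim R=3$, then $B=S^2$.
\end{proof}

For finite $R$ we also need a triangulation. If $R$ is axial, cut
$S^2$ along the equator and the meridians $\phi\in(\pi/2m)\Z$. If $R$
is polyhedral, take the barycentric subdivision of the polyhedron. In
both cases the triangles are the chambers of a reflection group
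containing $R$. Hence an element that preserves a simplex fixes it
pointwise. The marked points are vertices, and $\Sigma$ is a
subcomplex of the one-skeleton, which we call $Y$. For infinite $R$
we put $Y=\Sigma=S^2$.

When $R$ is finite, the orbits of simplices are the cells of
$Q=S^2/R$. So the cellular cochains $C^*(Q)$ are the $R$-invariant
simplicial cochains of $S^2$. Their inclusion among all cochains
induces $\pi^*$, where $\pi:S^2\to Q$ is the orbit map.

\begin{lemma}\label{lem:Q}
Let $R$ be finite. If $R\subset\SO(3)$, then $H^2(Q)\cong\Z$ and
$\pi^*$ is multiplication by $|R|$. If $R=\gS_{2m}$, then
$H^2(Q)\cong\Z/2$. If $R$ contains a reflection, then $H^2(Q)=0$.
\end{lemma}

\begin{proof}
Locally $Q$ is the quotient of a plane by a finite subgroup of
$\gO(2)$. So $Q$ is a compact connected surface whose boundary is the
image of the mirrors. If there are no mirrors, then $\pi$ is an
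$|R|$-sheeted branched covering, and $Q$ is orientable exactly when
$R$ preserves orientation. The lemma now follows from the cohomology
of surfaces.
\end{proof}

\section{Equivariant clutching construction}\label{sec:clutching}

We use three standard facts; see \cite[\S\S1--2]{S} for the first
two. Let $K$ be a closed subgroup of $G$, and let $X$ be a compact
Hausdorff space with trivial action.
\begin{enumerate}
\item[(a)] Restriction is an equivalence from $G$-bundles over
$G/K\times X$ to $K$-bundles over $X$. Its inverse is
$G\times_K(-)$.
\item[(b)] A $K$-bundle $F$ over $X$ is the sum of the bundles
$V\otimes\Hom_K(V,F)$ over the irreducible $K$-representations $V$.
In particular, $F$ is a product if $X$ is a disc.
\item[(c)] By Schur's lemma, the space $\Iso_K(V,V')$ of isomorphisms
between two $K$-representations is empty or homeomorphic to a product
of complex general linear groups. So any two of its points are joined
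by a path.
\end{enumerate}

By (b), $E_x\cong E_y$ as $K$-representations whenever $K$ fixes a
path from $x$ to $y$. Also $E_{gx}\cong{}^gE_x$. This shows that the
fibers of a bundle satisfy Definition~\ref{def:A}. For (i) and (iv),
use the meridian through $d^i$. For (iii), use the shortest arc $xy$;
the points $x,y$ can be antipodal only if $R=\gS_2$, and then
$G_x\cap G_y=H$ fixes every path.

\begin{lemma}\label{lem:cell}
Let $X\subset X'$ be closed invariant subsets of $S^2$, where $X'$ is
obtained from $X$ by attaching a cell $G/K\times D^n$. Let
$\varphi:D^n\to X'$ be the characteristic map at the identity coset.
\begin{enumerate}
\item Let $F$ be a $G$-bundle over $X$. Each $K$-isomorphism
$t:\partial D^n\times V\to(\varphi|_{\partial D^n})^*F$ determines an
extension of $F$ to $X'$ in which $t$ extends to a trivialization
over $D^n$.
\item Let $E,E'$ be $G$-bundles over $X'$, with $K$-trivializations
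$\varphi^*E=D^n\times V$ and $\varphi^*E'=D^n\times V'$. An
isomorphism $E|_X\to E'|_X$ extends to $X'$ if and only if the map
$\partial D^n\to\Iso_K(V,V')$ that it defines extends to $D^n$. This
is always so if $n=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Attach $G\times_K(D^n\times V)$ to $F$ by
$[g,x,v]\mapsto g\,t(x,v)$. The result is a $G$-bundle, because it is
the ordinary clutching \cite[\S\S1.4, 1.6]{At} of the induced bundle
over a smaller disc with the pull-back of $F$ under the retraction of
the remaining collar onto $X$.

(2) Both bundles are obtained from their restrictions to $X$ as in
(1). By (a), an isomorphism over the cell is a map
$D^n\to\Iso_K(V,V')$. The last assertion follows from (c).
\end{proof}

\begin{proposition}\label{prop:skeleton}
The map $\pv$ is onto. Moreover, $\pv(E)=\pv(E')$ if and only if
$E|_Y\cong E'|_Y$.
\end{proposition}

\begin{proof}
Let $\mathbf W\in A_G(S^2,\chi)$. Two distinct marked points lie in
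one orbit only if they are $d^0$ and $d^1$. So by (a) and (ii) there
is a bundle over $B$ with fibers $W_x$. For each arc in
Table~\ref{table}, the fibers at its two ends are isomorphic as
representations of the group fixing the arc. This follows from (i)
for $Sd^iN$, from (iv) for $d^1N$, and from (iii) for the other arcs.
By Lemmas~\ref{lem:cells} and \ref{lem:cell}(1), the bundle extends
to $\Sigma$.

If $\Sigma\neq S^2$, the remaining simplices form cells
$G/H\times D^n$, which we attach in the order $n=0,1,2$. By (i) or
(iii), all fibers constructed so far are $H$-isomorphic to the same
$U^r$. By (b), the $H$-bundle over $\partial D^n$ is $U\otimes M$,
where $M$ is an ordinary complex bundle of rank $r$ over the empty
set, two points or a circle. Such an $M$ is trivial, so
Lemma~\ref{lem:cell}(1) applies with $V=U^r$. Thus $\pv$ is onto.

If $\pv(E)=\pv(E')$, then $E|_B\cong E'|_B$ by (a). By
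Lemma~\ref{lem:cell}(2), such an isomorphism extends first to
$\Sigma$, then to the remaining vertices, where the isotropy group is
$H$ and both fibers are $U^r$, and then to the remaining edges. The
converse holds because $B\subset Y$.
\end{proof}

\section{Relation between $\Vect_G(S^2,\chi)$ and $H^2(S^2/R)$}
\label{sec:difference}

In this section $R$ is finite. Let $E,E'$ be bundles in
$\Vect_G(S^2,\chi)$ with $\pv(E)=\pv(E')$, and choose a
$G$-isomorphism $u:E|_Y\to E'|_Y$. Over an oriented triangle $f$,
identify both bundles with $f\times U^r$ as $H$-bundles. Then
$u|_{\partial f}$ is a loop in $\Aut_H(U^r)=\GL(r,\C)$. Let
\[
w_u(f)\in\pi_1\GL(r,\C)=\Z
\]
be its class, that is, the winding number of its determinant in
$\GL(r,\C)$.

The determinant of $u$ on the whole fiber is the $\chi(\id)$-th power
of this determinant, so its winding number is $\chi(\id)w_u(f)$. The
latter may be computed in any nonequivariant trivializations over
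$f$, since a change of trivialization extends over $f$. Thus $w_u(f)$
is well defined. Transporting trivializations by $g\in G$ shows that
$w_u(gf)=w_u(f)$, where $gf$ carries the transported orientation.
Hence $w_u\in C^2(Q)$. Clearly
\begin{equation}\label{eq:add}
w_{u'u}=w_{u'}+w_u,\qquad w_{\id\oplus u}=w_u ,
\end{equation}
and Lemma~\ref{lem:cell}(2) gives
\begin{equation}\label{eq:ext}
u\text{ extends to a $G$-isomorphism }E\to E'
\quad\Longleftrightarrow\quad w_u=0 .
\end{equation}
The other choices of $u$ are the maps $uv$, where $v$ is a
$G$-automorphism of $E|_Y$.

\begin{lemma}\label{lem:aut}
As $v$ runs over the $G$-automorphisms of $E|_Y$, the cochain $w_v$
runs over exactly $\delta C^1(Q)$.
\end{lemma}

\begin{proof}
For $x\in Y$, let $\nu(x)$ be the determinant of $v_x$ as an element
of $\Aut_H(E_x)\cong\GL(r,\C)$. The function $\nu:Y\to\C^*$ is
continuous. Its value $\nu(x)$ is the product of the eigenvalues of
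$v_x$ on $E_x$, with all multiplicities divided by $\chi(\id)$. Since
$v_{gx}=gv_xg^{-1}$, it is $G$-invariant. Choose a logarithm
$\ell(x)$ of $\nu(x)$ at each vertex $x$, constant on orbits. Along
an oriented edge $e$ from $x$ to $y$, the logarithm $\ell(x)$
continues to $\ell(y)+2\pi\sqrt{-1}\,k(e)$ for an integer $k(e)$. The
cochain $k$ is invariant, and summing around a triangle gives
$w_v=\delta k$.

Conversely, fix an oriented edge $e=[0,1]$ with stabilizer $K$, and
write $E|_e=[0,1]\times V$ as a $K$-bundle. The group $K/H$ has order
at most two. By Lemma~\ref{lem:cyclic}, $V$ has a $K$-summand
$\bar U$ whose restriction to $H$ is $U$. At $s\in[0,1]$, let $v$ be
multiplication by $\exp(2\pi\sqrt{-1}\,s)$ on $\bar U$ and the
identity on an invariant complement. This is the identity at both
ends of $e$. So it extends equivariantly to the orbit of $e$, and by
the identity to the rest of $Y$. With $\ell=0$, the resulting cochain
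$k$ is $1$ on $e$ and $0$ off the orbit of $e$. Such cochains
generate $C^1(Q)$, and $v\mapsto w_v$ is a homomorphism by
\eqref{eq:add}.
\end{proof}

By \eqref{eq:add} and the lemma, the class
\[
\Delta(E,E')=[w_u]\in C^2(Q)/\delta C^1(Q)=H^2(Q)
\]
does not depend on $u$, and
\begin{equation}\label{eq:Delta}
\Delta(E,E'')=\Delta(E,E')+\Delta(E',E''),\qquad
\Delta(F\oplus E,F\oplus E')=\Delta(E,E').
\end{equation}

\begin{proposition}\label{prop:fiber}
Let $\pv(E)=\mathbf W$. Then $E'\mapsto\Delta(E,E')$ is a bijection
from $\pv^{-1}(\mathbf W)$ to $H^2(Q)$, and
\[
c_1(E')-c_1(E)=\chi(\id)\,\pi^*\Delta(E,E').
\]
\end{proposition}

\begin{proof}
If $\Delta(E,E')=\Delta(E,E'')$, then $\Delta(E',E'')=0$. By
Lemma~\ref{lem:aut} we can choose $u:E'|_Y\to E''|_Y$ with $w_u=0$,
and so $E'\cong E''$ by \eqref{eq:ext}.

Let $w\in C^2(Q)$. For one triangle $f$ in each orbit, choose an
$H$-trivialization $t:f\times U^r\to E|_f$ and a loop
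$\gamma:\partial f\to\GL(r,\C)$ of class $w(f)$. Extend $E|_Y$ to a
bundle $E'$ by Lemma~\ref{lem:cell}(1), using $t\gamma^{-1}$ on
$\partial f$. In these trivializations the identity
$u:E|_Y\to E'|_Y$ reads $(t\gamma^{-1})^{-1}t=\gamma$. Hence $w_u=w$,
which proves surjectivity.

Finally, for any $E'$ and $u$, the determinant of $u$ is a nowhere
vanishing section over $Y$ of the line bundle
$\Hom(\det E,\det E')$. The winding numbers of such a section around
the triangles form a cocycle representing the first Chern class. Here
the cocycle is $\chi(\id)w_u$, and the class is $c_1(E')-c_1(E)$.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{main:1}, \ref{main:2} and
\ref{main:3}]
By Proposition~\ref{prop:skeleton}, $\pv$ is onto. If $R$ is
infinite, then $Y=S^2$, so $\pv$ is also injective. Let $R$ be
finite, and fix $E$ with $\pv(E)=\mathbf W$. We apply
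Proposition~\ref{prop:fiber} to the three cases of
Lemma~\ref{lem:Q}.

If $R\subset\SO(3)$, the bundles in $\pv^{-1}(\mathbf W)$ are indexed
by $k\in\Z$, and the $k$-th has Chern class
$c_1(E)+\chi(\id)|R|k$. Since $E\cong U\otimes\Hom_H(U,E)$, we have
$c_1(E)=\chi(\id)k_0$ with $k_0=c_1(\Hom_H(U,E))$. This is
Theorem~\ref{main:1}.

If $R=\gS_{2m}$, there are exactly two bundles $E_1,E_2$. Their Chern
classes agree because $\pi^*:\Z/2\to\Z$ is zero. By \eqref{eq:Delta},
$\Delta(F\oplus E_1,F\oplus E_2)=\Delta(E_1,E_2)\ne0$ for every $F$.
This is Theorem~\ref{main:2}.

If $R$ contains a reflection, there is exactly one bundle. This
completes the proof of Theorem~\ref{main:3}.
\end{proof}

The following examples show that the two corrections described in the
introduction are necessary.

\begin{example}\label{ex:1}
Let $G=R=\gD_{2d}=\langle -a_4,b\rangle$, and let $\sigma$ be the
reflection fixing $d^1$. Then $R_S\cong\Z/2\times\Z/2$ is generated
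by $\sigma$ and $b^{-1}\sigma b$. Let $W_S$ be the line on which
these act by $1$ and $-1$ respectively, and let $W_{d^0},W_{d^1}$ be
trivial lines. Condition (ii) is empty. Condition (iii) holds,
because the only nontrivial intersection is
$R_S\cap R_{d^1}=\langle\sigma\rangle$. But $\sigma$ acts on
${}^bW_S$ by $-1$. So (iv) fails, and no bundle has these fibers.
\end{example}

\begin{example}\label{ex:2}
Let $G=R=\gD_{mh}$ and $E=S^2\times(\C\oplus\det)$. The group
$R_{d^1}$ is generated by two commuting reflections, whose joint
eigenvalues on $E_{d^1}$ are $(1,1)$ and $(-1,-1)$. Replacing these
by $(1,-1)$ and $(-1,1)$ does not change the restriction to either
reflection. So it gives another element of $A_R(S^2,\id)$, and hence
a bundle $E'\not\cong E$. The two bundles have isomorphic fibers at
$S$ and $d^0$, and therefore also at $a_md^0=q(2\pi/m)$.
\end{example}

\section{Equivariant line bundles and reduction to the effective action}
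\label{sec:line}

\begin{proof}[Proof of Theorem \ref{main:4}]
Since $R$ is finite and contains no reflection, each $R_x$ is a
cyclic group of rotations about $x$, and the subgroups in (i) and
(iii) all equal $H$. Thus an element of $A_G(S^2,\chi)$ is an
arbitrary choice of $\chi$-isotypical $G_x$-representations of a
common dimension, for one marked point $x$ in each orbit of $B$.

By Lemma~\ref{lem:cyclic} we may choose all of them to be extensions
of $U$. Since $\pv$ is onto, there is a $G$-bundle $L$ whose fibers
are $H$-isomorphic to $U$. Following \cite[Lemma 2.2]{CKMS}, consider
the additive maps
\[
F\mapsto L\otimes F,\qquad E\mapsto\Hom_H(L,E)
\]
between $\Vect_R(S^2)$ and $\Vect_G(S^2,\chi)$. The natural maps
$L\otimes\Hom_H(L,E)\to E$ and $F\to\Hom_H(L,L\otimes F)$ are
equivariant, and they are isomorphisms on fibers by Schur's lemma. So
the two semigroups are isomorphic.

Now let $G=R$. A representation of the cyclic group $R_x$ is a sum of
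lines, and there are $|R_x|$ different lines. Hence the families of
lines generate $A_R(S^2,\id)$, and their number is $\prod|R_x|$, with
one factor for each orbit of $B$. This is the stated number. Indeed,
the marked points lie in distinct orbits, except for $d^0,d^1$ when
$R=\gS_{2m}$, and these two have trivial isotropy.

Given an $R$-bundle $E$, we can therefore choose line bundles $L_j$
such that $\pv(L_1\oplus\dots\oplus L_r)=\pv(E)$. By
Proposition~\ref{prop:fiber} there is a line bundle $L_r'$ with
$\Delta(L_r,L_r')=\Delta(L_1\oplus\dots\oplus L_r,E)$. Then
\eqref{eq:Delta} and the same proposition give
$E\cong L_1\oplus\dots\oplus L_{r-1}\oplus L_r'$.
\end{proof}

\section{Appendix: representation extension}

The following lemma belongs to Clifford theory; see \cite{CKS} for
the extension problem for compact Lie groups. Recall that $G$ fixes
$\chi$.

\begin{lemma}\label{lem:cyclic}
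Let $H\subset K\subset G$, with $K/H$ finite cyclic. Then $U$ extends
to a representation of $K$, and every $\chi$-isotypical
$K$-representation is a direct sum of such extensions.
\end{lemma}

\begin{proof}
Let $\lambda:H\to\GL(U)$ be the given representation, let $g\in K$
generate $K/H$, and put $n=|K/H|$. Since $g$ fixes $\chi$, there is
$J\in\GL(U)$ with $J\lambda(h)J^{-1}=\lambda(ghg^{-1})$ for all
$h\in H$. By Schur's lemma $J^n$ is a scalar multiple of
$\lambda(g^n)$, and after rescaling $J$ the two are equal. Then
$g^ih\mapsto J^i\lambda(h)$ defines an extension $\bar U$.

If $W$ is a $\chi$-isotypical $K$-representation, evaluation is a
$K$-isomorphism $\bar U\otimes\Hom_H(\bar U,W)\to W$. The second
factor is a representation of the cyclic group $K/H$, and hence a sum
of lines.
\end{proof}

\begin{thebibliography}{CKMS}

\bibitem[At]{At} M. F. Atiyah, \emph{$K$-theory}, Benjamin, New York,
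1967.

\bibitem[B]{B} G. E. Bredon, \emph{Equivariant cohomology theories},
Lecture Notes in Math. 34, Springer, 1967.

\bibitem[CKMS]{CKMS} J.-H. Cho, S. S. Kim, M. Masuda and D. Y. Suh,
\emph{Classification of equivariant complex vector bundles over a
circle}, J. Math. Kyoto Univ. \textbf{41} (2001), 517--534.

\bibitem[CKS]{CKS} J.-H. Cho, M. K. Kim and D. Y. Suh, \emph{On
extensions of representations for compact Lie groups},
arXiv:math/9912180.

\bibitem[FS]{FS} M. Furuta and B. Steer, \emph{Seifert fibred
homology $3$-spheres and the Yang--Mills equations on Riemann
surfaces with marked points}, Adv. Math. \textbf{96} (1992), 38--102.

\bibitem[GSS]{GSS} M. Golubitsky, I. Stewart and D. G. Schaeffer,
\emph{Singularities and groups in bifurcation theory, Vol. II},
Springer, 1988.

\bibitem[HH1]{HH1} I. Hambleton and J.-C. Hausmann, \emph{Equivariant
principal bundles over spheres and cohomogeneity one manifolds},
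arXiv:math/0103134.

\bibitem[HH2]{HH2} I. Hambleton and J.-C. Hausmann, \emph{Equivariant
bundles and isotropy representations}, arXiv:0704.2763.

\bibitem[Ki]{Ki} M. K. Kim, \emph{Classification of equivariant
vector bundles over two-sphere}, arXiv:1005.0681.

\bibitem[LO]{LO} W. L\"uck and B. Oliver, \emph{The completion
theorem in $K$-theory for proper actions of a discrete group},
Topology \textbf{40} (2001), 585--616.

\bibitem[S]{S} G. Segal, \emph{Equivariant $K$-theory}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 129--151.

\bibitem[SSG]{SSG} K. Shiozaki, M. Sato and K. Gomi,
\emph{Atiyah--Hirzebruch spectral sequence in band topology: general
formalism and topological invariants for 230 space groups},
arXiv:1802.06694.

\bibitem[St]{St} N. Steenrod, \emph{The topology of fibre bundles},
Princeton Univ. Press, 1951.

\bibitem[Y]{Y} E. Yalcinkaya, \emph{Equivariant principal bundles
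over the $2$-sphere}, arXiv:1902.06293.

\end{thebibliography}

\end{document}
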